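\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title[Boman's theorem on closed sets]{A short proof of Boman's theorem on H\"older sets and subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainer proved that a function on a H\"older set, or on a simple fat closed subanalytic set, extends smoothly to $\R^d$ if it is smooth along all smooth curves in the set. We give one short proof for both kinds of sets. An identity at interior points shows that the derivatives are locally bounded, and counting cubes then gives the hypothesis of Whitney's extension theorem. We need neither the $c^\infty$-topology, nor L-regular decompositions, nor Whitney regularity of subanalytic sets. In both cases it suffices to test along the curves of one non-quasianalytic Denjoy--Carleman class. The same identity also yields the ultradifferentiable and real analytic versions.
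\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of \cite{R1}, which carries Boman's characterization of smooth functions from open sets to two classes of closed sets.

\subsection{Boman's theorem}

Throughout, $M=(M_k)$ is a positive log-convex sequence which is non-quasianalytic, that is, $\sum_k M_{k-1}/(kM_k)<\infty$. An example is $M_k=k!$. A smooth map $g$ on an open set is \emph{of class $\cC^M$} if on each compact subset $|\p^\alpha g|\le C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}$ for some $C$ and all $\alpha$. This class contains the real analytic maps and is stable under composition.

\begin{result}[Boman \cite{Bo}; cf.\ {\cite[Remark 1.4]{R1}}]\label{boman}
Let $W\subseteq\R^e$ be open. If $g:W\to\R$ is such that $g\circ\gamma$ is smooth for every $\cC^M$-curve $\gamma:\R\to W$, then $g$ is smooth.
\end{result}

\subsection{Arc-smooth functions and admissible sets}

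Let $X\subseteq\R^d$ be closed, with interior $\Omega$. We always assume that $X$ is \emph{fat}, meaning $X=\overline\Omega\ne\emptyset$, and we leave aside the case $X=\R^d$, which is Result~\ref{boman}. Put
\begin{align*}
\cC^\infty(X)&:=\{F|_X : F\in\cC^\infty(\R^d)\},\\
\cA^\infty(X)&:=\{f:X\to\R : f\circ\gamma\in\cC^\infty \text{ for all $\cC^\infty$-curves }\gamma:\R\to X\},\\
\cA^\infty_M(X)&:=\{f:X\to\R : f\circ\gamma\in\cC^\infty \text{ for all $\cC^M$-curves }\gamma:\R\to X\}.
\end{align*}
Clearly $\cC^\infty(X)\subseteq\cA^\infty(X)\subseteq\cA^\infty_M(X)$. The functions in $\cA^\infty(X)$ are called \emph{arc-smooth}, and $X$ is \emph{$\cA^\infty$-admissible} if all of them lie in $\cC^\infty(X)$.

\begin{definition}
We call $X$ a \emph{H\"older set} of index $\kappa\in(0,1]$ if for each $a\in\p X$ there are $\epsilon,\rho,h>0$ and orthogonal coordinates $(x',x_d)$ in which the cusp
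\[
\Gamma:=\{(x',x_d) : |x'|<\rho,\ h(|x'|/\rho)^\kappa<x_d<h\}
\]
satisfies $x+\Gamma\subseteq\Omega$ for all $x\in X\cap B(a,\epsilon)$. We call $X$ \emph{simple} if each of its points has arbitrarily small neighborhoods $U$ with $U\cap\Omega$ connected.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{main}
If $X\subseteq\R^d$ is a H\"older set or a simple fat closed subanalytic set, then
\[
\cA^\infty_M(X)=\cA^\infty(X)=\cC^\infty(X).
\]
\end{theorem}

This contains Theorems 1.13 and 1.14 of \cite{R1}, where the first equality is stated for H\"older sets only.

The proof uses two properties of $X$. Let $\delta(x):=\dist(x,\R^d\setminus\Omega)$. For an integer $m\ge1$ and $c,R>0$, let $\cP=\cP(m,c,R)$ be the set of polynomial curves $p:\R\to\R^d$ of degree at most $m$ such that
\[
|p(t)|\le R\quad\text{and}\quad\delta(p(t))\ge c\,t^m\qquad\text{for all }t\in[0,1].
\]
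It is a compact subset of a finite dimensional vector space. Every $p\in\cP$ satisfies $p((0,1])\subseteq\Omega$ and $p(0)\in X$.

\begin{definition}
We say that $X$ satisfies (A), respectively (B), if every $a\in X$ has a neighborhood $U$ in $\R^d$ with the corresponding property:
\begin{enumerate}
\item[(A)] There is a set $\cP=\cP(m,c,R)$ such that each $x\in X\cap U$ equals $p(0)$ for some $p\in\cP$.
\item[(B)] There are $C,\theta>0$ such that any two points $x,y\in\Omega\cap U$ lie in a connected subset of $\Omega$ of diameter at most $C|x-y|^\theta$.
\end{enumerate}
\end{definition}

Condition (A) is the local form of the uniform polynomial cuspidality of Paw{\l}ucki and Ple\'sniak \cite{PP}. Condition (B) is a quantitative form of being simple.

\begin{theorem}\label{general}
If $X$ satisfies \textup{(A)} and \textup{(B)}, then $\cA^\infty_M(X)=\cC^\infty(X)$.
\end{theorem}

\subsection{Earlier work}

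For H\"older sets, \cite{R1} follows Kriegl's treatment of convex sets \cite{K}. The first derivative is extended to an arc-smooth map on $X$, this step is iterated, and the $c^\infty$-topology of $X$ is shown to be the usual one. The subanalytic case is then built on the H\"older case. Cusps fitted into $X$ provide candidates for the derivatives at boundary points, analytic parameterizations of $X$ bound them, an L-regular decomposition makes them continuous, and Whitney regularity turns them into a Whitney jet. These arguments are refined in \cite{R2}, which counts the derivatives lost and treats certain definable sets. The more recent paper \cite{R4} quotes the theorem from these two sources.

Here all estimates take place in $\Omega$. No derivative is defined on $\p X$ before the final passage to the limit, and there is no induction. Besides Result~\ref{boman}, we use Whitney's extension theorem and the existence of $\cC^M$ cutoff functions. To check (A) and (B) for subanalytic sets we use the cusp theorem of \cite{PP}, cell decomposition, and Puiseux expansion. The cusp theorem rests on Hironaka's rectilinearization. It is also an input of \cite{R1}, but we need only its statement.

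Several ideas are borrowed. Reading off derivatives of $f$ from higher derivatives along curves that turn around at a point, and thickening a polynomial curve to a cusp, come from \cite{K,PP,R1}. Lemma~\ref{curve} is a variant of the curve lemmas in \cite{Bo,KM}. Differentiating a Taylor polynomial with respect to its base point goes back to Whitney \cite{W2}, and the count in Proposition~\ref{taylor} is of the kind used for the Morse--Sard theorem \cite{Mo}. As far as we know, the use of these devices to obtain Propositions~\ref{bounded} and~\ref{taylor} from (A) and (B) alone is new.

\subsection{Structure of the paper}

Sections~\ref{sec:curve} and~\ref{sec:proof} prove Theorem~\ref{general}. Section~\ref{sec:sets} verifies (A) and (B) and so completes the proof of Theorem~\ref{main}. Section~\ref{sec:compl}, which is not needed for that proof, treats the ultradifferentiable and real analytic cases.

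\section{A $\cC^M$-curve lemma}\label{sec:curve}

\subsection{Cutoff functions}

Let $\cB$ be the Banach space of all $g\in\cC^\infty(\R)$ with $\|g\|:=\sup_{k,s}|g^{(k)}(s)|/(k!\,M_k)<\infty$. By a \emph{cutoff function} we mean a compactly supported $\chi\in\cB$ with $0\le\chi\le1$. Since $M$ is non-quasianalytic, for compact $K$ and open $O$ with $K\subseteq O\subseteq\R$ there is a cutoff function that is supported in $O$ and equals $1$ near $K$. (For small $\epsilon>0$, \cite[Theorem 1.3.5]{H} with $a_0=\epsilon$ and $a_j=\min\{\epsilon,2M_{j-1}/(jM_j)\}$ gives a mollifier in $\cB$ with small support. Convolve it with the indicator function of a neighborhood of $K$.)

\subsection{A family through a sequence of cusps}

\begin{lemma}\label{curve}
Every sequence in $\cP=\cP(m,c,R)$ has a subsequence $(p_n)_{n\ge1}$ for which there is a $\cC^M$-map $\Phi:\R\times(-\frac12,\frac12)\times B(0,\frac c2)\to X$ with
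\[
\Phi(1/n,t,v)=p_n(t^2)+t^{2m}v\qquad\text{for all }n.
\]
\end{lemma}

\begin{proof}
Choose cutoff functions $\chi_n$ with pairwise disjoint supports in $(0,\infty)$ such that $\chi_n=1$ near $1/n$. The closure $K_n$ of $\{0<\chi_n<1\}$ is compact and disjoint from the closed set $Z:=\{0,1,\frac12,\frac13,\dots\}$. Let $\psi_n$ be a cutoff function that equals $1$ on $K_n$ and vanishes on $Z$. For sufficiently small $\epsilon_n>0$, the function $\tau:=\sum_n\epsilon_n\psi_n$ lies in $\cB$ and satisfies
\[
0\le\tau\le\tfrac12,\qquad\tau(1/n)=0,\qquad\tau\ge\epsilon_n\ \text{ on }K_n.
\]
As $\cP$ is compact, some subsequence $(p_n)$ converges to a $p\in\cP$ so fast that $\eta_n:=\max_{[0,1]}|p_n-p|$ satisfies $\eta_n\le\frac c2\epsilon_n^m$ and $\sum_n\eta_n\|\chi_n\|<\infty$. The coefficients of the polynomial curve
\[
q_s:=p+\sum_n\chi_n(s)(p_n-p)
\]
then belong to $\cB$ as functions of $s$, and $q_{1/n}=p_n$. Moreover,
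\begin{equation}\label{depth}
\delta(q_s(u))\ge\tfrac c2u^m\qquad\text{if }\tau(s)\le u\le1.
\end{equation}
Indeed, if $s$ lies in no $K_n$, then $q_s$ is $p$ or one of the $p_n$. If $s\in K_n$, then $u\ge\epsilon_n$, and so $\delta(q_s(u))\ge\delta(p(u))-\eta_n\ge\frac c2u^m$.

Put $\Phi(s,t,v):=q_s(\tau(s)+t^2)+t^{2m}v$. This map is $\cC^M$ and has the required form at $s=1/n$. By \eqref{depth} its values lie in $\Omega$ for $t\ne0$, and by continuity they lie in $X$ for $t=0$.
\end{proof}

\section{Arc-smooth functions on cuspidal sets}\label{sec:proof}

\subsection{Bounds for the derivatives}

\begin{proposition}\label{bounded}
Let $X$ satisfy \textup{(A)} and let $f\in\cA^\infty_M(X)$. Then $f$ is smooth on $\Omega$, and each $\p^\alpha f$ is bounded on bounded subsets of $\Omega$.
\end{proposition}

\begin{proof}
Smoothness on $\Omega$ is Result~\ref{boman}. Suppose that $|\p^\alpha f(x_n)|\to\infty$ for points $x_n\in\Omega$ converging to some $a\in X$. By (A), after passing to a subsequence, $x_n=p_n(0)$ with $p_n\in\cP$ and $\Phi$ as in Lemma~\ref{curve}. The function $G:=f\circ\Phi$ is smooth, again by Result~\ref{boman}. The chain rule gives
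\[
\p_v^\alpha G(1/n,t,v)=t^{2m|\alpha|}\,(\p^\alpha f)\big(p_n(t^2)+t^{2m}v\big).
\]
Because $x_n$ is an \emph{interior} point, the last factor is smooth in $t$ near $t=0$. Hence
\begin{equation}\label{key}
\p_t^{2m|\alpha|}\p_v^\alpha G(1/n,0,v)=(2m|\alpha|)!\;\p^\alpha f(x_n).
\end{equation}
For $v=0$ the left-hand side converges as $n\to\infty$, a contradiction.
\end{proof}

\subsection{Taylor remainders}

For $g\in\cC^\infty(\Omega)$ and $z\in\Omega$ let
\[
T^k_zg(y):=\sum_{|\beta|\le k}\frac{\p^\beta g(z)}{\beta!}(y-z)^\beta.
\]

\begin{proposition}\label{taylor}
Let $X$ satisfy \textup{(A)} and \textup{(B)}. Each $a\in X$ has an open neighborhood $V$ with the following property. If all derivatives of $g\in\cC^\infty(\Omega)$ are bounded on bounded subsets of $\Omega$, then for every $k\in\N$ there is a $C_k$ such that
\[
|g(y)-T^k_xg(y)|\le C_k|x-y|^{k+1}\qquad\text{for all }x,y\in\Omega\cap V.
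\]
\end{proposition}

\begin{proof}
Let $U$ be a neighborhood of $a$ as in (A) and (B). Take $V$ so small that all $x,y\in V$ satisfy $|x-y|\le1$, $r:=C|x-y|^\theta\le1$, and $\overline B(y,r)\subseteq U$. Fix distinct $x,y\in\Omega\cap V$. By (B), they lie in a connected set $S\subseteq\Omega\cap\overline B(y,r)$. Below, the constants implied by $\lesssim$ do not depend on $x$ and $y$.

Choose $N\ge k$ with $\theta(N+1-md)\ge k+1$, and consider $H(z):=T^N_zg(y)$ for $z\in\Omega$. When $H$ is differentiated, the sum telescopes:
\[
\p_iH(z)=\sum_{|\beta|=N}\frac{\p_i\p^\beta g(z)}{\beta!}(y-z)^\beta.
\]
Let $L$ be a common Lipschitz constant on $[0,1]$ for the curves in $\cP$. Then
\[
|\nabla H|\lesssim r^N\qquad\text{on }E:=\Omega\cap\overline B\big(y,(1+L+c)r\big).
\]

For $z\in S$ choose $p\in\cP$ with $p(0)=z$, and put $z^*:=p(r)$. The arc $p([0,r])$ lies in $E$ and has length at most $Lr$. Thus $|H(z)-H(z^*)|\lesssim r^{N+1}$.

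Now tile $\R^d$ by cubes of diameter $\frac c2r^m$. Since $\delta(z^*)\ge c\,r^m$, a cube that contains some $z^*$ is contained in $E$. So there are $\lesssim r^{-md}$ such cubes, and on each of them $H$ oscillates by $\lesssim r^{N+1}$. It follows that $H(S)$ is covered by $\lesssim r^{-md}$ intervals of length $\lesssim r^{N+1}$.

But $S$ is connected, so $H(S)$ is an interval. It contains $H(y)=g(y)$ and $H(x)=T^N_xg(y)$. Therefore
\[
|g(y)-T^N_xg(y)|\lesssim r^{N+1-md}\lesssim|x-y|^{k+1}.
\]
Finally, the terms of $T^N_xg(y)$ of order greater than $k$ are $\lesssim|x-y|^{k+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

Let $f\in\cA^\infty_M(X)$. By Proposition~\ref{bounded}, we may apply Proposition~\ref{taylor} to each $g=\p^\alpha f$. The case $k=0$ shows that $\p^\alpha f$ is Lipschitz on each $\Omega\cap V$, so it extends to a continuous function $f_\alpha$ on $X$. Passing to the limit, we get
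\[
f_\alpha(y)-\sum_{|\beta|\le k}\frac{f_{\alpha+\beta}(x)}{\beta!}(y-x)^\beta=O(|x-y|^{k+1})
\]
for all $\alpha$ and $k$, locally uniformly for $x,y\in X$. By Whitney's extension theorem \cite{W1}, this implies that there is an $F\in\cC^\infty(\R^d)$ with $F|_X=f_0$. In particular, $F=f$ on $\Omega$.

For $a\in\p X$ take $p\in\cP$ with $p(0)=a$. The analytic curve $\gamma(t):=p(\sin^2t)$ lies in $X$, and it lies in $\Omega$ for $0<|t|<\pi$. Since $f\circ\gamma$ and $F\circ\gamma$ are continuous, $f(a)=F(a)$. \qed

\section{H\"older sets and subanalytic sets}\label{sec:sets}

Theorem~\ref{main} follows from Theorem~\ref{general} and the two propositions of this section.

\subsection{H\"older sets}

\begin{proposition}\label{holder}
A H\"older set of index $\kappa$ satisfies \textup{(A)}, with $m=\lceil1/\kappa\rceil$, and \textup{(B)}.
\end{proposition}

\begin{proof}
Near an interior point, use constant curves and segments. Let $a\in\p X$, and let $\epsilon$ and $\Gamma$ be as in the definition. Put $e:=(0,h/2)$, and choose $c>0$ with $c\le h/4$ and $(c/\rho)^\kappa\le1/4$. If $0<t\le1$ and $|u|<c\,t^m$, then $|u'|<\rho$ and
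\[
h(|u'|/\rho)^\kappa\le ht/4<ht/2+u_d<h,
\]
that is, $te+u\in\Gamma$. Hence $\delta(x+te)\ge c\,t^m$ for $x\in X\cap B(a,\epsilon)$ and $t\in[0,1]$, which is (A).

Let $x,y\in\Omega\cap B(a,\epsilon)$ with $0<|x-y|\le c/2$, and put $t:=(2|x-y|/c)^{1/m}$. The polygon with vertices $x$, $x+te$, $y+te$, $y$ lies in $\Omega$ and has length $ht+|x-y|$. This gives (B) with $\theta=1/m$.
\end{proof}

\subsection{Subanalytic sets}

\begin{result}[Paw{\l}ucki and Ple\'sniak {\cite[\S6]{PP}}]\label{upc}
Let $D\subseteq\R^d$ be bounded, open, and subanalytic. There are an integer $m\ge1$ and $c>0$ such that each $x\in\overline D$ equals $p(0)$ for a polynomial curve $p$ of degree at most $m$ with $\dist(p(t),\R^d\setminus D)\ge c\,t^m$ for $t\in[0,1]$.
\end{result}

We also use that bounded subanalytic sets are definable in the o-minimal structure $\R_{\mathrm{an}}$, and the following two standard facts about this structure \cite{D,DM}.
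\begin{enumerate}
\item A definable subset of $\R^l\times\R^d$ is a finite disjoint union of definable sets (cells) whose fibers over points of $\R^l$ are connected or empty.
\item A definable function $\omega(\epsilon)$ that tends to $0$ as $\epsilon\to0^+$ is $O(\epsilon^\theta)$ for some $\theta>0$ (Puiseux expansion).
\end{enumerate}

\begin{proposition}\label{suban}
A fat closed subanalytic set satisfies \textup{(A)}. If it is simple, it also satisfies \textup{(B)}.
\end{proposition}

\begin{proof}
Let $a\in X$ and $D:=\Omega\cap B(a,2)$. Result~\ref{upc} applied to $D$ gives (A).

Write $x\sim_ry$ if $x$ and $y$ lie in the same connected component of $D\cap B(x,r)$. This relation in $(x,y,r)$ is definable. Indeed, apply (1) to $\{(x,r,z):z\in D\cap B(x,r)\}$. For fixed $(x,r)$, the fibers of the cells partition $D\cap B(x,r)$ into connected pieces. Two pieces lie in the same component exactly if they are linked by a chain of pieces in which, of any two neighbors, one meets the closure of the other. As there are finitely many cells, this is a first order condition. Consequently,
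\[
\omega(\epsilon):=\inf\{r>0 : x\sim_ry\text{ for all }x,y\in\Omega\cap B(a,1)\text{ with }|x-y|\le\epsilon\}
\]
is definable.

Let $X$ be simple and $r>0$. Each point of the compact set $X\cap\overline B(a,1)$ has a neighborhood in $B(a,2)$, of diameter less than $r$, whose intersection with $\Omega$ is connected. If $\epsilon$ is smaller than a Lebesgue number of this cover, then $\omega(\epsilon)\le r$. Thus $\omega(\epsilon)\to0$ as $\epsilon\to0^+$. By (2), $\omega(\epsilon)<C\epsilon^\theta$ for small $\epsilon>0$. Taking $\epsilon=|x-y|$ gives (B).
\end{proof}

\begin{remark}
The proof of (B) works in every polynomially bounded o-minimal structure. So a simple fat closed set definable in such a structure is $\cA^\infty$-admissible as soon as it satisfies (A). In \cite{R2} this conclusion is obtained by assuming smooth rectilinearization, which implies (A).
\end{remark}

\section{Complements}\label{sec:compl}

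\subsection{The ultradifferentiable case}

Let $\cA^M(X)$ be the set of $f:X\to\R$ that map $\cC^M$-curves in $X$ to $\cC^M$-functions. On an open set such a function is of class $\cC^M$; see \cite[Theorem 3.9]{KMR} and \cite[Result 1.3]{R1}.

\begin{proposition}
Let $U$ and $m$ be as in \textup{(A)}, and let $f\in\cA^M(X)$. There is a $C$ such that $|\p^\alpha f|\le C^{|\alpha|+1}|\alpha|!\,M_{2m|\alpha|}$ on $\Omega\cap U$ for all $\alpha$.
\end{proposition}

\begin{proof}
Otherwise there are points $x_n\in\Omega\cap U$ at which the estimate fails for $C=n$. Pass to a subsequence and form $G$ as in the proof of Proposition~\ref{bounded}. Now $G$ is of class $\cC^M$. For $k=|\alpha|$, the function
\[
Q(v):=\frac{1}{(2mk)!}\,\p_t^{2mk}G(1/n,0,v)
\]
therefore satisfies $|Q(v)|\le C_1^{k+1}M_{2mk}$ for $|v|\le c/4$, with $C_1$ independent of $n$ and $k$. By \eqref{key}, $\p^\alpha Q$ is the constant $\p^\alpha f(x_n)$. If $k\ge1$, this constant equals the difference quotient of $Q$ of order $\alpha$ at $0$ with step $c/(4k)$. Hence
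\[
|\p^\alpha f(x_n)|\le(8k/c)^kC_1^{k+1}M_{2mk}\le(8e/c)^kC_1^{k+1}k!\,M_{2mk}.
\]
The last bound also holds for $k=0$. For large $n$ this is a contradiction.
\end{proof}

For H\"older sets of index $1$ we have $m=1$. Together with Theorem~\ref{main}, this gives the non-trivial inclusion of \cite[Theorem 1.19]{R1}.

\subsection{The real analytic case}

The next statement is also from \cite{R1}; see \cite{R3} for refinements. The proofs given there use a theorem of Gabrielov and of Eakin and Harris, which \eqref{key} makes unnecessary. We rely on the Bochnak--Siciak theorem \cite{BS}: a smooth function on an open set that is analytic along analytic curves is analytic.

\begin{proposition}
Let $X$ be a H\"older set or a fat closed subanalytic set. If $f\in\cC^\infty(X)$ is analytic along all analytic curves in $X$, then $f$ extends holomorphically to a neighborhood of $X$ in $\C^d$.
\end{proposition}

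\begin{proof}
The function $f$ is analytic on $\Omega$. Let $x\in X$, let $p\in\cP$ with $p(0)=x$, and put $\varphi(t,v):=p(t^2)+t^{2m}v$. Then $G:=f\circ\varphi$ is analytic near $0$. Since $f$ is smooth at $x$, the computation leading to \eqref{key} gives $\p_t^{2m|\alpha|}\p_v^\alpha G(0)=(2m|\alpha|)!\,\p^\alpha f(x)$. By Cauchy's estimates, $|\p^\alpha f(x)|\le C^{|\alpha|+1}\alpha!$. So the Taylor series $F_x$ of $f$ at $x$ converges on a ball $B_x\subseteq\C^d$ centered at $x$. The analytic functions $F_x\circ\varphi$ and $G$ have the same Taylor series at $0$. Hence $F_x=f$ near $p(t)$ for small $t>0$, and thus on the component of $\Omega\cap B_x$ containing these points.

If $X$ is a H\"older set, then by (B) this component contains all points of $\Omega$ near $x$. If $X$ is subanalytic, then $\Omega\cap B_x$ has finitely many components, all subanalytic. By Result~\ref{upc}, the argument applies to each one that has $x$ in its closure. In both cases we may shrink $B_x$ so that $F_x=f$ on $X\cap B_x$.

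Let $B'_x$ be the concentric ball of half the radius. If $B'_x$ meets $B'_y$, then the center of one of $B_x,B_y$ lies in the other. As $X$ is fat, $F_x$ and $F_y$ have the same Taylor series there, so they agree on $B_x\cap B_y$. Thus the $F_x$ define a holomorphic extension of $f$ to $\bigcup_xB'_x$.
\end{proof}

\subsection{Sharpness}

Neither hypothesis of Theorem~\ref{general} can be dropped. The flat cusp $\{x\ge0,\ 0\le y\le e^{-1/x}\}$ satisfies (B), and the union of the sectors $\{0\le y\le x\}$ and $\{0\le 2x\le y\}$ satisfies (A). Neither set is $\cA^\infty$-admissible, by \cite[Examples 10.4 and 10.5]{R1}.

\begin{thebibliography}{99}

\bibitem{BS} J.~Bochnak and J.~Siciak, \emph{Analytic functions in topological vector spaces}, Studia Math. \textbf{39} (1971), 77--112.

\bibitem{Bo} J.~Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

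\bibitem{D} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{H} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{K} A.~Kriegl, \emph{Remarks on germs in infinite dimensions}, Acta Math. Univ. Comenian. \textbf{66} (1997), 117--134.

\bibitem{KM} A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem{KMR} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{The convenient setting for non-quasianalytic Denjoy--Carleman differentiable mappings}, J. Funct. Anal. \textbf{256} (2009), 3510--3544.

\bibitem{Mo} A.~P. Morse, \emph{The behavior of a function on its critical set}, Ann. of Math. \textbf{40} (1939), 62--70.

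\bibitem{PP} W.~Paw{\l}ucki and W.~Ple\'sniak, \emph{Markov's inequality and $C^\infty$ functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986), 467--480.

\bibitem{R1} A.~Rainer, \emph{Arc-smooth functions on closed sets}, Compos. Math. \textbf{155} (2019), 645--680; arXiv:1801.08335.

\bibitem{R2} A.~Rainer, \emph{Arc-smooth functions and cuspidality of sets}, arXiv:2112.14163.

\bibitem{R3} A.~Rainer, \emph{On real analytic functions on closed subanalytic domains}, arXiv:2311.03014.

\bibitem{R4} A.~Rainer, \emph{On spaces of arc-smooth maps}, arXiv:2503.07023.

\bibitem{W1} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{W2} H.~Whitney, \emph{Functions differentiable on the boundaries of regions}, Ann. of Math. \textbf{35} (1934), 482--485.

\end{thebibliography}

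\end{document}
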